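\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact periodic pulse trains and trapped probe modes in dispersion-managed optical fibers without averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic train of pump pulses and the probe modes it guides by cross-phase modulation are studied in a fiber with periodically varying dispersion. The known elliptic-function solutions hold only after the dispersion has been averaged. We prove that every nondegenerate periodic wave of the averaged system gives rise to an exact solution of the original system, provided the map period $L$ lies in a set of density one at $L=0$. This solution recovers its profile after every map, over unlimited distance, and its profile is within $O(L)$ of the averaged one in every Sobolev norm. The dispersion may jump and change sign, and both weak and strong management are covered. Nondegeneracy is verified for the dnoidal pump of any modulus together with any finite family of simple Lam\'e modes, for arbitrary cross-phase coupling and walk-off. In particular the $\cn$, $\dn$ and $\sn$ probe modes have exact, mutually orthogonal counterparts in the managed fiber. The construction extends to a probe of small finite power that acts back on the pump.
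\end{abstract}

\maketitle

\section{Introduction}

An intense optical pulse modifies the refractive index seen by a weaker co-propagating field, and can therefore guide it~\cite{manassah,steiglitz}. A periodic train of pulses acts in the same way as a lattice of waveguides. Dikand\'e~\cite{dikande1} considered such a train in a dispersion-managed (DM) fiber. With the dispersion replaced by its mean, the pump is a dnoidal wave and the probe obeys Lam\'e's equation, whose first order gives three modes shaped as $\cn$, $\dn$ and $\sn$. Later studies treated the second and third orders~\cite{dikande2}, hollow-core fibers~\cite{hollow} and dark pump trains~\cite{dark}, all at constant dispersion.

These waves do not solve the equations of the managed fiber, and it is not evident that any exact solution stays near them. The map couples a pulse resonantly to linear waves, and for an isolated DM soliton perturbation theory predicts radiative decay~\cite{pelyang}. For a train the spectrum is discrete, but the mismatch accumulated over one map by the $n$th harmonic typically comes arbitrarily close to a multiple of $2\pi$. One thus faces a small-divisor problem.

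Breathing cnoidal trains have been found numerically~\cite{kartashov}, and closed-form solutions exist when the dispersion and nonlinearity profiles are specially matched~\cite{serkin}. Averaging theorems justify the averaged models~\cite{gabitov} over finite distances~\cite{zharnitsky,antonelli}. For signals periodic in time, periodic orbits are known for a quartic normal form that is valid over a long but finite distance~\cite{panayotaros}, and analytic stationary waves have recently been obtained for the averaged equation at zero mean dispersion~\cite{herr}. Exact periodic solutions are known in the discrete analogue~\cite{panpel}, whose linear spectrum is bounded. The small-divisor theory of forced Schr\"odinger equations~\cite{bertibolle,feola} assumes smooth forcing and a dispersion equal or close to a nonzero constant, which excludes the usual maps.

Here we construct exact pump and probe trains without averaging, for general maps of bounded variation with anomalous mean dispersion. To our knowledge the result is new even for the pump alone. We use Newton's method on increasing Fourier truncations, following Craig and Wayne~\cite{craig} and Bourgain~\cite{bourgain}, and we remove resonant parameters by eigenvalue monotonicity as in Ref.~\cite{bertibolle}. The additional ingredient is Lemma~\ref{lem}. It uses the dephasing of neighboring harmonics within a single map to decouple the octaves of the spectrum, and requires neither smoothness nor a fixed sign of the dispersion.

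\section{The model and exact periodic solutions of the pump and probe equations}

\subsection{The model}

A pump $A_0=q$ and $M\ge0$ probes $A_1,\dots,A_M$ obey
\begin{equation}
i\frac{\partial A_j}{\partial z}-\frac12D_j(z)\frac{\partial^2A_j}{\partial t^2}+i\lambda_j\frac{\partial A_j}{\partial t}+\sum_{l=0}^M\gamma_{jl}(z/L)\,w_l|A_l|^2A_j=0. \label{model}
\end{equation}
Here $L$ is the map period, the $\lambda_j$ are real walk-offs, $w_0=1$, and $w_1=\dots=w_M=w\geq0$ measures the probe power. The model of Ref.~\cite{dikande1} is the case $w=0$, $\lambda_0=0$, $\gamma_{00}=\xi$, $\gamma_{j0}=\beta$. Taking several identical copies of the probe then allows us to construct several modes on the same pump. A variable $\gamma_{jl}$ accounts for periodic loss and gain. We write
\begin{equation}
-\tfrac12D_j(z)=d_j(z/L)+L^{-1}\rho_j(z/L),\qquad R_j(s)=\int_0^s\rho_j(s')\,ds'.
\end{equation}
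Weak management is the case $\rho_j=0$, and strong management the case $\rho_j\neq0$. Denoting the mean over one map by $\langle\cdot\rangle$, we assume the following.

\begin{itemize}
\item[(H1)] The functions $d_j$, $\rho_j$ and $\gamma_{jl}=\gamma_{lj}$ are real, $1$-periodic and of bounded variation on a period, with $\langle\rho_j\rangle=0$ and $\langle d_j\rangle>0$.
\item[(H2)] For some $\sigma\in(0,1/2]$ the functions $|d_j|^{-\sigma}$ are integrable on $[0,1]$. If $w>0$, so are $|d_j\pm d_l|^{-\sigma}$ for $j\ne l$.
\end{itemize}
For a piecewise constant map, (H2) says only that $d_j\ne0$ on each section, and that $|d_j|\neq|d_l|$ there if $w>0$. Zeros of finite order, as in a sinusoidal map, are also allowed.

We scale the pulse spacing to $2\pi$, fix real numbers $\theta_j$, and seek
\begin{equation}
A_j(z,t)=e^{i(k_jz+\theta_jt)}\,\psi_j(z/L,t),\qquad \psi(s+1,t)=\psi(s,t+2\pi)=\psi(s,t), \label{ansatz}
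\end{equation}
with $k\in\mathbb R^{M+1}$. Put $p=-i\partial_t$, $p_j=p+\theta_j$ and $a_j=\rho_j+Ld_j$. Equation~(\ref{model}) becomes
\begin{equation}
i\psi_s=H(s,k)\psi-LN(s,\psi), \label{psi}
\end{equation}
where
\[
H=\operatorname{diag}\big(a_j(s)p_j^2+L\lambda_jp_j+Lk_j\big),\qquad N_j=\sum_l\gamma_{jl}(s)w_l|\psi_l|^2\psi_j .
\]
Let $T(s)=\operatorname{diag}\exp(-iR_j(s)p_j^2)$, so that $T(0)=T(1)=1$. Then $\varphi=T^{-1}\psi$ satisfies
\begin{equation}
i\varphi_s=LX(s,\varphi,k),\qquad X=\operatorname{diag}\big(d_j(s)p_j^2+\lambda_jp_j+k_j\big)\varphi-T^{-1}N(s,T\varphi). \label{phi}
\end{equation}
The stationary averaged equation is
\begin{equation}
F(u,k):=\int_0^1X(s,u,k)\,ds=0 . \label{avg}
\end{equation}
For $R=0$ it is the constant-dispersion system, and otherwise it is the coupled Gabitov--Turitsyn system~\cite{gabitov}.

We regard the Sobolev spaces $H^r$ of $2\pi$-periodic $\mathbb C^{M+1}$-valued functions as real spaces, and write $(\cdot,\cdot)$ for the real part of the $L^2$ product. The map $F$ is smooth from $H^3\times\mathbb R^{M+1}$ to $H^1$. Its zeros are $C^\infty$, by elliptic regularity.

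Let $S_j$, $0\le j\le M$, be the projection on the $j$th component, and let $S_{M+1}=\operatorname{diag}(w_jp)$. The symmetry of $\gamma$ gives $(iN(s,u),S_au)=0$ for all $a$. Hence Eq.~(\ref{psi}) conserves the powers and the momentum, namely the quantities $(S_a\psi,\psi)$, and
\begin{equation}
(iF(u,k),S_au)=0,\qquad 0\le a\le M+1. \label{identity}
\end{equation}
We call a zero $(u^0,k^0)$ of $F$ \emph{nondegenerate} if the vectors $iS_au^0$ are linearly independent and, together with the range of $DF(u^0,k^0)$, span $H^1$. In other words, the conservation laws are the only obstruction to solving the linearized averaged equation.

\begin{theorem}\label{thm}
Assume (H1) and (H2), and let $(u^0,k^0)$ be a nondegenerate zero of $F$. There is a set $\mathcal G$ of map periods, with
\begin{equation}
\meas\big((0,\varepsilon)\setminus\mathcal G\big)\le C\varepsilon^{1+\sigma/40}\qquad(\varepsilon>0), \label{measure}
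\end{equation}
such that for every $L\in\mathcal G$ the system~(\ref{model}) has an exact solution of the form~(\ref{ansatz}). This solution is $C^\infty$ in $t$ and Lipschitz in $z$, and for every $r$
\begin{equation}
|k-k^0|+\sup_{s\in\mathbb R}\|\psi(s)-T(s)u^0\|_{H^r}\le C_rL . \label{close}
\end{equation}
The constants do not depend on $L$.
\end{theorem}

No smallness of $u^0$, $R$, $w$ or $d_j-\langle d_j\rangle$ is assumed. We first apply the theorem to the elliptic modes, and prove it in Secs.~\ref{sec:octave}--\ref{sec:measure}.

\subsection{The dnoidal pump and the Lam\'e modes}

Let $\lambda_0=\theta_0=0$, $\xi=\langle\gamma_{00}\rangle>0$ and $\beta_j=\langle\gamma_{j0}\rangle$. Fix a modulus $0<\kappa<1$ and put $Q=\mathbf K(\kappa)/\pi$, where $\mathbf K$ is the complete elliptic integral of the first kind. For $w=0$ and $R=0$, the pump component of Eq.~(\ref{avg}) is solved by
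\begin{equation}
u_0^0=Q\sqrt{2\langle d_0\rangle/\xi}\;\dn(Qt,\kappa),\qquad k_0^0=\langle d_0\rangle Q^2(2-\kappa^2). \label{pump}
\end{equation}
The probe components reduce to Lam\'e's equation,
\begin{equation}
Y_j''+\big[h_j-\ell_j(\ell_j+1)\kappa^2\sn^2\tau\big]Y_j=0,\qquad \ell_j(\ell_j+1)=\frac{2\beta_j\langle d_0\rangle}{\xi\langle d_j\rangle}. \label{lame}
\end{equation}
(The factor $2$ agrees with Ref.~\cite{dikande2}; it is missing in Ref.~\cite{dikande1}.) Indeed, if $Y_j(\tau+2\mathbf K)=e^{2\pi i\vartheta_j}Y_j(\tau)$ with $\vartheta_j$ real, they are solved by
\begin{equation}
\begin{gathered}
u^0_j=e^{-i\vartheta_jt}\,Y_j(Qt),\qquad \theta_j=\vartheta_j-\frac{\lambda_j}{2\langle d_j\rangle},\\
k^0_j=\frac{\lambda_j^2}{4\langle d_j\rangle}+\langle d_j\rangle Q^2\big[\ell_j(\ell_j+1)-h_j\big].
\end{gathered}\label{probe}
\end{equation}

We call $Y_j\neq0$ a \emph{simple mode} if every solution of Eq.~(\ref{lame}) with the same multiplier is proportional to it. This is automatic, for any real coupling, when the multiplier is not $\pm1$. For a positive integer $\ell$, the $2\ell+1$ Lam\'e polynomials are also simple: they belong to the bottom of the spectrum and to the edges of its $\ell$ open gaps~\cite{ince}. For $\ell=1$ they are $\dn$, $\cn$ and $\sn$, with $h=\kappa^2$, $1$ and $1+\kappa^2$.

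\begin{corollary}\label{cor}
Fix $\kappa$, the coefficients $d_j,\gamma_{jl},\lambda_j$, and simple modes $Y_1,\dots,Y_M$. There is $c_*>0$ such that, if (H1) and (H2) hold and $w+\sup|R|<c_*$, then for $L$ in a set satisfying~(\ref{measure}) the system~(\ref{model}) has an exact solution~(\ref{ansatz}). Its profiles and wavenumbers differ from (\ref{pump}) and (\ref{probe}) by $O(L+w+\sup|R|)$ in every $H^r$, uniformly in $z$.
\end{corollary}

\noindent\emph{Proof.} First take $w=0$ and $R=0$, so that the pump equation does not involve the probes. Up to a positive factor, its linearization acts on real and imaginary parts by
\[
-\partial_\tau^2+6\kappa^2\sn^2\tau-4-\kappa^2,\qquad -\partial_\tau^2+2\kappa^2\sn^2\tau-\kappa^2 .
\]
The periodic kernels are spanned by the Lam\'e polynomials $\sn\cn$ and $\dn$ respectively. By self-adjointness, the range is complemented by $\partial_tu_0^0$ and $iu_0^0$. These are $iS_{M+1}u^0$ and $iS_0u^0$.

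The $j$th probe operator is complex linear and self-adjoint with kernel $\mathbb Cu_j^0$. Its range is complemented by $u_j^0=\partial F/\partial k_j$ and $iu_j^0=iS_ju^0$. Since $DF$ is triangular, the zero is nondegenerate.

Next, $\|T(s)-1\|_{H^{r+2}\to H^r}\le C\sup|R|$. So $F$ changes by $O(w+\sup|R|)$ in the $C^1$ norm near $(u^0,k^0)$. The implicit function theorem gives a solution of $F(u,k)+i\sum_am_aS_au^0=0$, with real $m_a$, at this distance from $(u^0,k^0,0)$. The matrix $(S_bu^0,S_au)$ is invertible, so~(\ref{identity}) forces $m=0$. Elliptic regularity extends the estimate to every $H^r$. Nondegeneracy is an open condition, and Theorem~\ref{thm} applies to the new zero. \hfill$\square$

\medskip
Suppose $w=0$ and that two probes obey the same equation, with $h_j\neq h_l$. The mean of $\overline{A_j}A_l$ over $t\in\mathbb R$ is independent of $z$. It is also multiplied by $e^{iL(k_l-k_j)}$ after one map, and this factor differs from $1$ for small $L$ and $R$. The exact modes are therefore orthogonal at every $z$. The choice $M=3$, $\ell=1$ gives the three modes of Ref.~\cite{dikande1} on one exact pump train.

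\subsection{Estimate for one octave of the spectrum}\label{sec:octave}

From now on $I,J,K$ denote powers of two, and $\delta=\sigma/20$. The operator $P_J$ keeps the harmonics $e^{int}$ with $|n|\le J$, and $\Pi_K=P_K-P_{K/2}$. We write $\|\cdot\|$ for the $H^1$ norm and $\|\zeta\|_*=\sup_{0\le s\le1}\|\zeta(s)\|$. Constants are independent of $L\le1$ and of the scales.

A \emph{background at scale $K$} is a pair $(v,k)$ such that $v(s)$, $0\le s\le 1$, contains only harmonics $|n|\le K^{3/4}$, and $|k|+\|v\|_{H^2}+\|v_s\|_{H^2}$ is bounded by a fixed constant. The real-linear operator $V(s)=D_\psi N(s,v(s))$ is
\[
(V\zeta)_j=\sum_l\gamma_{jl}w_l\big[\,|v_l|^2\zeta_j+2v_j\re(\overline{v_l}\zeta_l)\big].
\]
It changes $|n|$ by at most $2K^{3/4}$. If $w>0$, put $V^\circ=V$; this operator is symmetric in the $L^2$ product with weights $w_j$. If $w=0$, let $V^\circ$ be the part of $V$ that is diagonal in $j$; it is symmetric in the unweighted product, and $V-V^\circ$ maps the pump component to the probes. We use the corresponding product whenever symmetry is needed.

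For $J\ge K$ let $\Lambda=\{K/4\le|n|\le\min(2K,J)\}$, with projection $P_\Lambda$. For a given $K$ there are two such sets. Define
\[
\mathcal L_\Lambda=-i\partial_s+H_\Lambda(s),\qquad H_\Lambda=P_\Lambda(H-LV^\circ)P_\Lambda ,
\]
acting on $1$-periodic functions of $s$ with values in the range of $P_\Lambda$. Let $\mathcal A$ consist of the functions $a_j$ and, if $w>0$, also $a_j\pm a_l$ for $j\ne l$. We call $L$ \emph{admissible at scale $K$} for the background if, for both sets $\Lambda$ and all $\alpha\in\mathcal A$,
\begin{gather}
\|\mathcal L_\Lambda y\|_{L^2_{s,t}}\ge\eta\,\|y\|_{L^2_{s,t}}\quad\text{for all }y,\qquad\eta=\min(L,K^{-1-\delta}), \label{N1}\\
L\,\meas\{s\in[0,1]:|\alpha(s)|\le2K^{-1/5}\}\le K^{-2\delta}. \label{N2}
\end{gather}

\begin{lemma}\label{lem}
Let $L$ be admissible at scale $K\le J$ for $(v,k)$. Suppose that $\zeta(s)$, $f(s)$ and $g$ lie in the range of $P_J$ and satisfy
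\begin{equation}
i\zeta_s=H(s,k)\zeta-LP_JV\zeta+Lf,\qquad \zeta(1)-\zeta(0)=Lg. \label{lin}
\end{equation}
Then for every $\nu>0$,
\begin{equation}
\|\Pi_K\zeta\|_*\le C_\nu\big[K^5\big(\|P_\Lambda f\|_*+\|P_\Lambda g\|\big)+K^{-\nu}\|\zeta\|_*\big]. \label{octave}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} We may assume that $K$ is large in terms of $\nu$. On $\Lambda$ the $H^1$ norm is comparable to $K$ times the $L^2$ norm, so operator bounds may be taken in either. In steps (i)--(iv) we suppose $V=V^\circ$.

(i) \emph{Inversion over one map.} Let $U(s,s')$ be the propagator of $iy_s=H_\Lambda y$, and $U_0(s)$ the diagonal unitary propagator of $H$. Both are uniformly bounded, as are their inverses. For $y(s)=U(s,0)y_0$, put $y_1=y(1)-y_0$. The function $y(s)-sU_0(s)U_0(1)^{-1}y_1$ is periodic, and its image under $\mathcal L_\Lambda$ is $O(\|y_1\|)$. Condition~(\ref{N1}) gives $\|y_0\|\le C\|y_1\|/\eta$, that is,
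\begin{equation}
\|(1-U(1,0))^{-1}\|\le C/\eta. \label{mono}
\end{equation}

(ii) \emph{Cutoffs.} Choose finitely many Fourier multipliers $0\le\chi_i\le1$ that are Lipschitz functions of $|n|/K$. We take them equal to $1$ on $[1/2,1]$ and supported in $[1/4,2]$, with $\chi_{i+1}=1$ on a neighborhood of the support of $\chi_i$. Their number and Lipschitz constants depend only on $\nu$ and $\delta$. For large $K$, the function $y=\chi_i\zeta$ satisfies
\begin{equation}
iy_s=H_\Lambda y+L\chi_if-LP_\Lambda[\chi_i,V]\chi_{i+1}\zeta,\qquad y(1)-y(0)=L\chi_ig. \label{cut}
\end{equation}

(iii) \emph{Dephasing.} Define
\[
W(s)=L\int_0^sU_0^{-1}P_\Lambda[\chi_i,V]P_\Lambda U_0\,ds'.
\]
We claim that
\begin{equation}
\sup_s\|W(s)\|\le CK^{-1}\min(L,K^{-2\delta})\le C\eta K^{-\delta}. \label{W}
\end{equation}
The entry of $W$ from the harmonic $n'$ of component $l$ to the harmonic $n$ of component $j$ has the form
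\[
\big[\chi_i(n)-\chi_i(n')\big]\,L\int_0^sc_\mu(s')\,e^{i\Theta(s')}ds',\qquad \mu=n\mp n' .
\]
The upper sign refers to the linear part of $V$, and the lower sign to its antilinear part. Here $c_\mu$ is the $\mu$th Fourier coefficient of a coefficient function of $V$. The phase satisfies $\Theta'=H_{j,n}\mp H_{l,n'}$, where $H_{j,n}$ are the diagonal entries of $H$. Only $0<|\mu|\le2K^{3/4}$ contributes, and the bracket is at most $C|\mu|/K$. Let $\|\cdot\|_{BV}$ denote the supremum plus the total variation. By (H1) and the $H^2$ bounds on $v$ and $v_s$,
\[
\sum_\mu|\mu|\,\|c_\mu\|_{BV}\le C .
\]

Write $\Theta'=\omega\,\Xi(s)$ with the following constant $\omega$. For $j=l$, take $\omega=\mu(n+n'+2\theta_j)$ in the linear part and $\omega=2n^2$ in the antilinear part. For $j\neq l$, take $\omega=n^2$. In each case
\[
|\omega|\ge cK,\qquad \|\Xi\|_{BV}\le C,\qquad \Xi=\alpha+O(K^{-1/4})\ \text{ for some }\alpha\in\mathcal A .
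\]
Let $\Gamma(x)=x/\max(x^2,K^{-2/5})$, and split the integrand using $1=[1-\Xi\Gamma(\Xi)]+\Xi\Gamma(\Xi)$. The first term lies in $[0,1]$ and vanishes unless $|\Xi|<K^{-1/5}$, so it is controlled by~(\ref{N2}). In the second term we integrate by parts, using $\Xi e^{i\Theta}=(e^{i\Theta})'/(i\omega)$ and $\|\Gamma(\Xi)\|_{BV}\le CK^{2/5}$. This gives
\[
L\Big|\int_0^sc_\mu e^{i\Theta}ds'\Big|\le C\|c_\mu\|_{BV}\big(K^{-2\delta}+K^{-3/5}\big).
\]
The left side is also at most $L\|c_\mu\|_{BV}$. Summing over $\mu$ by Schur's test proves~(\ref{W}).

(iv) \emph{Gain from one cutoff to the next.} Apply Duhamel's formula to~(\ref{cut}). The contribution of the commutator is
\[
\int_0^s\big[U(s,s')U_0(s')\big]\;iW'(s')\;\big[U_0(s')^{-1}\chi_{i+1}\zeta(s')\big]\,ds' .
\]
The $s'$-derivative of the first bracket is $O(L)$. That of the last bracket is at most $CL(\|\chi_{i+2}\zeta\|_*+\|\chi_{i+2}f\|_*)$. After an integration by parts, the contribution is therefore bounded by
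\[
C\sup\|W\|\,\big(\|\chi_{i+2}\zeta\|_*+\|\chi_{i+2}f\|_*\big).
\]
Now solve the boundary condition in~(\ref{cut}) for $y(0)$ by means of~(\ref{mono}). Using~(\ref{W}) and $L/\eta\le K^2$, we obtain
\begin{equation}
\|\chi_i\zeta\|_*\le CK^2\big(\|\chi_{i+2}f\|_*+\|\chi_{i+2}g\|\big)+CK^{-\delta}\|\chi_{i+2}\zeta\|_* . \label{rec}
\end{equation}
Iterating $\lceil\nu/\delta\rceil$ times proves the lemma for $w>0$.

(v) \emph{Linear probes.} If $w=0$, then~(\ref{rec}) holds for each component separately, with $(V-V^\circ)\zeta$ included in the source. This adds $CK^2\|\chi_{i+3}\zeta_0\|_*$ to the inequalities for the probes. Hence $Z_i=K^3\|\chi_i\zeta_0\|_*+\sum_{j\ge1}\|\chi_i\zeta_j\|_*$ obeys
\[
Z_i\le CK^5\big(\|P_\Lambda f\|_*+\|P_\Lambda g\|\big)+CK^{-\delta}Z_{i+3}.
\]
Iterating $\lceil(\nu+3)/\delta\rceil$ times gives~(\ref{octave}). \hfill$\square$

\subsection{Construction of the pulse trains}\label{sec:construction}

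\emph{Truncated problems.} We handle the conservation laws with unfolding parameters, a standard device in the continuation of periodic orbits~\cite{munoz}. Choose trigonometric polynomials $e_a$ so close to $S_au^0$ that the matrix $(S_au^0,e_b)$ is invertible, and the $ie_a$ together with the range of $DF$ still span $H^1$. The unknown is $x=(u,k,m)$ with $m\in\mathbb R^{M+2}$, and $x^0=(u^0,k^0,0)$.

The derivative of $F+i\sum m_ae_a$ at $x^0$ is onto and has Fredholm index $2M+3$. Select $2M+3$ real coordinates of $x$, among $k$, $m$ and the real and imaginary parts of the Fourier coefficients, which are independent on its kernel. Call them $\pi x$. Then
\[
\mathcal F(x)=\Big(F(u,k)+i\sum m_ae_a,\ \pi(x-x^0)\Big)
\]
has an invertible derivative at $x^0$, from $H^3\times\mathbb R^{2M+3}$ to $H^1\times\mathbb R^{2M+3}$.

For large $J$ and $u=P_Ju$, the \emph{trajectory of level $J$} is the solution of~(\ref{psi}) on $[0,1]$ with $N$ replaced by $P_JN$ and $\psi(0)=u$. Set
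\[
G_J(x,L)=\Big(\frac iL[\psi(1)-\psi(0)]+i\sum m_ae_a,\ \pi(x-x^0)\Big).
\]
By~(\ref{phi}) the first term equals $\int_0^1P_JX(s,\varphi(s),k)\,ds$. So $G_J$ is smooth up to $L=0$, where it is the truncation of $\mathcal F$.

We use the norm $\|x\|=\|u\|+|k|+|m|$ and stay in the ball $\|x-x^0\|\le1$. The linear flow is unitary in the algebra $H^1$. For $L$ below a threshold independent of $J$, Gronwall's inequality therefore bounds $\psi$ and its first two $x$-derivatives uniformly, and gives
\begin{equation}
\|\partial_L\psi\|_*\le CJ^2,\qquad\|D_x^2G_J\|+\|\partial_LG_J\|\le CJ^4 . \label{crude}
\end{equation}

We shall find zeros $x^J$ of $G_J$, with trajectories $\psi^J$, such that
\begin{equation}
\Delta_J:=\|x^{2J}-x^J\|+\|\psi^{2J}-\psi^J\|_*\le J^{-33}. \label{ind}
\end{equation}
Let $K'$ denote the largest power of two not exceeding $K^{3/4}$. Admissibility at scale $K$ will always refer to the background $(\psi^{K'},k^{K'})$.

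\emph{Initial levels.} The operator $D\mathcal F(x^0)$ is a compact perturbation of an isomorphism commuting with $P_J$. Its truncations therefore have uniformly bounded inverses for large $J$. Since $u^0$ is smooth, the contraction principle gives zeros $x^J$ at $L=0$ with $\|x^J-x^0\|\le C_\nu J^{-\nu}$ for every $\nu$.

Fix a large $K_0$. The finitely many zeros with $K_0'\le J\le K_0$ continue smoothly to an interval $0\le L\le L_0(K_0)$. On a small enough interval they satisfy~(\ref{ind}) for $J<K_0$, and
\begin{equation}
\|D_xG_{K_0}(x^{K_0},L)^{-1}\|\le C. \label{base}
\end{equation}
Here and in the inductive step, the constants are independent of $K_0$. As long as~(\ref{ind}) holds, the $\psi^J$ are uniformly bounded in $H^4$ and the $\psi^J_s$ in $H^2$, so they qualify as backgrounds.

Suppose now that level $J\ge K_0$ has been reached, and that $L$ is admissible at all scales $K_0\le K\le2J$.

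\emph{The residual.} Let $v=\psi^{J'}$ and $\zeta=\psi^J-v$, and put
\[
E_J=\sum_{J'\le I<J}\Delta_I\le CJ^{-99/4}.
\]
Then $\zeta$ solves~(\ref{lin}) for the background at scale $J$, with
\[
f=(k^J-k^{J'})\psi^J-P_J\big[N(\psi^J)-N(v)-V\zeta\big]-(P_J-P_{J'})N(v),
\]
and with $g$ a combination of the $e_a$. The projection $P_\Lambda$ annihilates $v$, $N(v)$ and the $e_a$. Thus $P_\Lambda g=0$ and $\|P_\Lambda f\|_*\le CE_J^2$. In addition, $(1-P_J)N(v)=0$ and $(1-P_J)V\zeta=(1-P_J)V\Pi_J\zeta$. Lemma~\ref{lem} yields
\begin{equation}
r_J:=\|(1-P_J)N(\psi^J)\|_*\le C_\nu\big(J^5E_J^2+J^{-\nu}\big). \label{res}
\end{equation}
In particular $r_J\le CJ^{-44}$. Let $\hat\psi$ be the trajectory of level $2J$ with data $x^J$. Gronwall's inequality gives $\|\hat\psi-\psi^J\|_*\le CLr_J$, and so $\|G_{2J}(x^J,L)\|\le Cr_J$.

\emph{The inverse.} Let $D_xG_{2J}(x^J,L)\dot x=b$, where $\dot x=(\dot u,\dot k,\dot m)$. The corresponding variation $\zeta$ of $\hat\psi$ satisfies $\|\zeta\|_*\le C\|\dot x\|$. For each $K_0<K\le2J$ it solves~(\ref{lin}) at level $2J$, for the background at scale $K$, with
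\[
f=(k^J-k^{K'})\zeta-P_{2J}\big[DN(\hat\psi)-DN(\psi^{K'})\big]\zeta+\dot k\hat\psi,\qquad\|P_\Lambda g\|\le\|b\|.
\]
Since $P_\Lambda\hat\psi=P_\Lambda(\hat\psi-\psi^{K'})$, we have $\|P_\Lambda f\|_*\le CK^{-24}\|\dot x\|$. Summing~(\ref{octave}) over $K$, with $\nu=1$, gives
\begin{equation}
\|(1-P_{K_0})\zeta\|_*\le C\big(J^5\|b\|+K_0^{-1}\|\dot x\|\big). \label{high}
\end{equation}
The part $P_{K_0}\zeta$ solves the variational equation of level $K_0$ at $x^{K_0}$, up to a source $Lf_0$ with
\[
\|f_0\|_*\le C\|(1-P_{K_0})\zeta\|_*+CK_0^{-33}\|\dot x\|.
\]
By Duhamel's formula,
\[
\|D_xG_{K_0}(x^{K_0},L)(P_{K_0}\dot u,\dot k,\dot m)\|\le\|b\|+C\|f_0\|_* .
\]
Together with (\ref{base}) and (\ref{high}), this gives $\|\dot x\|\le C(J^5\|b\|+K_0^{-1}\|\dot x\|)$. For large $K_0$ the last term is absorbed. The square matrix $D_xG_{2J}(x^J,L)$ is therefore invertible, and its inverse has norm at most $CJ^5$.

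\emph{The next level.} By~(\ref{crude}), the map $x\mapsto x-D_xG_{2J}(x^J,L)^{-1}G_{2J}(x,L)$ has Lipschitz constant at most $1/2$ on the ball $\|x-x^J\|\le J^{-10}$. By the residual bound it sends this ball into itself. Its fixed point is $x^{2J}$. On the ball we have
\begin{equation}
\|x-\tilde x\|\le CJ^5\|G_{2J}(x,L)-G_{2J}(\tilde x,L)\|. \label{inj}
\end{equation}
Consequently
\begin{equation}
\Delta_J\le CJ^5r_J\le C_\nu\big(J^{10}E_J^2+J^{5-\nu}\big). \label{step}
\end{equation}
For $\nu=44$ this is at most $CJ^{-39}$, which is below $J^{-33}$ when $K_0$ is large. The induction is closed.

\emph{The limit.} Let $\mathcal G$ be the set of $L\in(0,L_0]$ that are admissible at every scale $K\ge K_0$. If $\Delta_J=O(J^{-r})$ with $r\ge33$, then~(\ref{step}) improves this to $\Delta_J=O(J^{10-3r/2})$. By repetition, $\Delta_J$ decays faster than every power of $J$, uniformly in $L\in\mathcal G$. Hence $\psi^J$ converges in every $C([0,1];H^r)$ to a solution $\psi$ of~(\ref{psi}), with bounds uniform in $L$, and
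\[
\psi(0)=u,\qquad\psi(1)=u-L\sum m_be_b .
\]
Conservation of $(S_a\psi,\psi)$ gives $\sum_bm_b(S_au,e_b)=O(L|m|^2)$. The limit $x$ is close to $x^0$, so the matrix on the left is invertible and $m$ is small. Therefore $m=0$, and $\psi$ extends periodically in $s$.

Equation~(\ref{phi}) now gives $\varphi(s)-u=O(L)$ and $\int_0^1X(s,\varphi(s),k)\,ds=0$. It follows that $F(u,k)=O(L)$ in every $H^r$. For large $K_0$ and small $L_0$, the point $x$ lies in an $H^3$ neighborhood of $x^0$ on which $\mathcal F$ has a Lipschitz inverse. Thus $x-x^0=O(L)$ in $H^3$. Elliptic regularity applied to $F(u,k)-F(u^0,k^0)$ gives the same bound in every $H^r$, which proves~(\ref{close}).

\subsection{Measure of the resonant map periods}\label{sec:measure}

It remains to prove~(\ref{measure}). It suffices to show, for small $\varepsilon$, that the construction stops only on a subset of $[\varepsilon,2\varepsilon]$ of measure at most $C\varepsilon^{1+\delta/2}$.

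\emph{Dependence on $L$.} Suppose that level $J\geq K_0$ is reached for both $L$ and $\tilde L$. We claim that
\[
\|x^J-\tilde x^J\|\le J^{10}|L-\tilde L|\qquad\text{if }|L-\tilde L|\le J^{-22}.
\]
For $J=K_0$ this follows from (\ref{crude}) and (\ref{base}). If it holds for $J$ and $|L-\tilde L|\le(2J)^{-22}$, then $\tilde x^{2J}$ is within $J^{-12}+J^{-33}\le J^{-10}$ of $x^J$. Equations (\ref{inj}) and (\ref{crude}) then give $\|x^{2J}-\tilde x^{2J}\|\le CJ^9|L-\tilde L|$, which is the claim for $2J$. Since the $x^J$ are bounded, we obtain for any two such periods
\begin{equation}
\|x^J-\tilde x^J\|+\|\psi^J-\tilde\psi^J\|_*\le CJ^{22}|L-\tilde L|. \label{lip}
\end{equation}

\emph{Condition~(\ref{N2}).} Each $\alpha\in\mathcal A$ has the form $\alpha_0+L\alpha_1$, with $|\alpha_1|^{-\sigma}$ integrable by (H2). For fixed $s$, the set of $L\in[\varepsilon,2\varepsilon]$ with $|\alpha(s)|\le2K^{-1/5}$ has measure at most
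\[
\min\big(\varepsilon,\,4K^{-1/5}/|\alpha_1(s)|\big)\le C\varepsilon^{1-\sigma}K^{-\sigma/5}|\alpha_1(s)|^{-\sigma}.
\]
By Fubini's theorem and Chebyshev's inequality, (\ref{N2}) fails on a set of measure at most $C\varepsilon^{2-\sigma}K^{-\sigma/10}$. The sum over $K$ is $O(\varepsilon^{3/2})$.

\emph{Condition~(\ref{N1}).} Conjugation by the periodic unitary operator
\[
T_L(s)=\operatorname{diag}\exp\Big(-ip_j^2\int_0^s\big(a_j-L\langle d_j\rangle\big)\,ds'\Big)
\]
turns $\mathcal L_\Lambda$ into $-i\partial_s+LB(L)$, where
\[
B(L)=\operatorname{diag}\big(\langle d_j\rangle p_j^2+\lambda_jp_j+k_j\big)-T_L^{-1}P_\Lambda V^\circ P_\Lambda T_L .
\]
This operator is symmetric. Since $\langle d_j\rangle>0$, it satisfies $c_1K^2\le B\le c_2K^2$ for $K\ge K_0$, with $c_1>0$.

If $2c_2\varepsilon K^2\le\pi$, the spectrum of $\mathcal L_\Lambda$ lies in $2\pi\mathbb Z+[c_1LK^2,\pi]$. Then~(\ref{N1}) holds, because $c_1K_0^2\ge1$. Only scales $K\ge c\,\varepsilon^{-1/2}$ remain.

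For such a scale let $I$ be the largest power of two not exceeding $K^{1/11}$. For small $\varepsilon$ we have $K_0\le I\le K'$. Replace the background by $(\psi^I,k^I)$. By~(\ref{ind}), this changes $\mathcal L_\Lambda$ by at most $CLI^{-33}\le CLK^{-3}\le\eta$. With the new background, (\ref{lip}) and the definition of $T_L$ give
\[
\|B(\tilde L)-B(L)\|\le C(K^2+I^{22})|\tilde L-L|\le CK^2|\tilde L-L| .
\]
Hence, for any two periods $L<\tilde L$ in $[\varepsilon,2\varepsilon]$ at which level $I$ is reached,
\begin{equation}
\tilde LB(\tilde L)-LB(L)\ge(c_1-C\varepsilon)K^2(\tilde L-L)\ge\tfrac12c_1K^2(\tilde L-L). \label{monotone}
\end{equation}

Compress $-i\partial_s+LB$ to the harmonics of order at most $n_*$ in $s$, and order the eigenvalues of the resulting symmetric matrix. The eigenvalues of $-i\partial_s$ lie in $2\pi\mathbb Z$ and have multiplicity at most $CK$, while $\|LB\|\le C\varepsilon K^2$. By Weyl's inequalities, at most $CK(1+\varepsilon K^2)\le C\varepsilon K^3$ of the ordered eigenvalues can have modulus below $2K^{-1-\delta}$ for some $L$. By~(\ref{monotone}), each does so on a set of diameter at most $CK^{-3-\delta}$. The total measure is at most $C\varepsilon K^{-\delta}$, independently of $n_*$.

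If~(\ref{N1}) fails at $L$, then truncating a function that violates it shows that the matrix has such an eigenvalue for all large $n_*$. By Fatou's lemma, (\ref{N1}) therefore fails on a set of measure at most $C\varepsilon K^{-\delta}$. Summing over powers of two $K\ge c\,\varepsilon^{-1/2}$ gives $C\varepsilon^{1+\delta/2}$. A final sum over dyadic intervals of $L$ gives~(\ref{measure}), and completes the proof of Theorem~\ref{thm}. \hfill$\square$

\section{Concluding remarks}

We have shown that, for most short map periods, a DM fiber carries pump and probe trains whose intensities are exactly periodic in both time and distance. They lose no energy to higher harmonics from one map to the next. The averaged equations describe their profiles with an error $O(L)$ that does not grow along the fiber.

In Refs.~\cite{dikande1,dikande2} the modes were obtained at constant dispersion, for a linear probe and for $\ell=1,2,3$. Corollary~\ref{cor} carries all of them over to the variable-dispersion equations. It also covers every higher integer order, simple Bloch modes at noninteger order, periodic gain and loss, and a small back-reaction of the probe. Unlike the waves of Refs.~\cite{panayotaros,herr}, the present solutions satisfy the fiber equations themselves.

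The result has three limitations. Theorem~\ref{thm} allows any map strength and probe power, but we have verified its nondegeneracy hypothesis only for small $w$ and small $R$; the latter means that the dispersion accumulated by the strong part of the map is small compared with the squared pulse spacing. Nothing is asserted about the excluded periods. Finally, we have proved existence and not stability. The dnoidal wave is already unstable to long-wave modulations at constant dispersion~\cite{deconinck}, so the natural next question is the stability of these trains against perturbations with the same repetition rate.

\end{document}
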